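\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\DEF#1{\textbf{\emph{#1}}}
\def\eps{\varepsilon}
\DeclareMathOperator{\sky}{sky}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\nxt}{succ}
\DeclareMathOperator{\nrp}{nrp}
\DeclareMathOperator{\ans}{ans}

\title{A Simple Optimal Algorithm for the\\
Distance-Based Representative Skyline in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{distance-based representative skyline} of a set of $n$ points in the
plane is an optimal solution to the discrete $k$-center problem on the skyline
(Pareto front) of the set. Cabello [arXiv:2012.15381] computed it in
$O(n\log h)$ time, where $h$ is the size of the skyline, and in
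$O(n\log k+n\log\log n)$ time, and he solved the decision problem in
$O(n\log k)$ time. We obtain all three bounds from one short deterministic
recursion, with linear-time median finding and sorting as the only outside
tools. The recursion solves the optimization problem in $O(n\log k)$ time. Thus
the simpler proof also removes the term $n\log\log n$, which answers a question
of Cabello.
\end{abstract}

\section{Introduction}
Let $P$ be a finite, nonempty set of points in the plane, and write
$p=(x(p),y(p))$. The \DEF{skyline} $\sky(P)$, or \DEF{Pareto front}, consists of
those $p\in P$ for which no other $q\in P$ has both $x(q)\ge x(p)$ and
$y(q)\ge y(p)$. For a positive integer $k$, and with $d$ the Euclidean distance,
put
\[
  \opt(P,k)=\min_{\substack{Q\subseteq\sky(P)\\ 1\le |Q|\le k}}\;
            \max_{p\in\sky(P)}\;\min_{q\in Q}\; d(p,q).
\]
A set $Q$ attaining the minimum is an \DEF{optimal solution}. The
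\DEF{optimization problem} asks for $\opt(P,k)$ and an optimal solution. The
\DEF{decision problem} asks whether $\opt(P,k)\le\lambda$ for a given
$\lambda\ge0$. Throughout, $n=|P|$ and $h=|\sky(P)|$. We work in the real RAM,
and in running times $\log z$ stands for $\max\{1,\log_2 z\}$.

\paragraph{Motivation.}
The skyline lists the undominated trade-offs between two criteria, and it is a
standard query in databases~\cite{BKS}. When the list is too long to inspect,
one would like a few of its points that leave no trade-off far away. Tao et
al.~\cite{TDLP} proposed $\opt(P,k)$ for this purpose, and Dupin, Nielsen and
Talbi~\cite{DNT} reached the same problem from multi-objective optimization.

\paragraph{Previous algorithms.}
The skyline can be found in $O(n\log n)$ time~\cite{KLP}, and even in
$O(n\log h)$ time~\cite{KS}. Starting from the sorted skyline, the optimization
problem was solved in $O(kh^2)$ time in~\cite{TDLP}, in $O(kh)$ time
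in~\cite{TLDLP}, in $O(kh\log^2h)$ time in~\cite{DNT}, and in $O(k^2\log^3h)$
time in~\cite{MCLYL}. For the related weighted $k$-center problem on a line,
Bhattacharya and Shi~\cite{BS} gave linear-time algorithms when $k$ is fixed.

The closest work is that of Cabello~\cite{Cabello}, who proved three bounds for
unsorted input. His Theorem~7 solves the optimization problem in $O(n\log h)$
time, using an output-sensitive skyline algorithm and selection in sorted
matrices~\cite{FJ}. His Theorem~11 solves the decision problem in $O(n\log k)$
time, by splitting $P$ into arbitrary groups and navigating $\sky(P)$ through
the overlapping skylines of the groups. His Theorem~14 solves the optimization
problem in $O(n\log k+n\log\log n)$ time. It applies parametric search to that
navigation when $k<n^{1/4}$ and falls back on Theorem~7 otherwise. We know of no
other proof of this last bound. Cabello asked whether $O(n\log k)$ time suffices
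for all $k$, a question he left open even for constant~$k$.

\paragraph{Our contribution.}
We solve the optimization problem in $O(n\log k)$ time
(Theorem~\ref{thm:main}), and hence in $O(n\log\min\{k,h\})$ time
(Corollary~\ref{cor:h}). This contains the three bounds above. The proof needs
no parametric search, no selection in sorted matrices, no output-sensitive
skyline algorithm, and no navigation through overlapping skylines. The only
geometry is the monotonicity of distances along a skyline.

The algorithm cuts $P$ into $O(k^3)$ vertical slabs and keeps the highest point
of each. It solves this small instance recursively, restores the slabs in which
the greedy algorithm stopped, and tries again. We show that $4k+1$ attempts are
enough, and that together they involve at most $n/2$ points.

This scheme is borrowed from Clarkson's recursive algorithm for linear
programming~\cite{Clarkson} and its deterministic versions~\cite{CM,Chan18},
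with the highest points of the slabs in place of a random sample or an
$\eps$-net. In our problem a new point is both a client and a possible center,
so it can move the optimum in either direction. We therefore argue through
locality instead of monotonicity, as in the violator spaces of G\"artner et
al.~\cite{GMRS}. What is new here is the small witness set of
Section~\ref{sec:witness} and its interaction with the slabs. The material of
Sections~\ref{sec:tools} and~\ref{sec:with} is standard. We prove it anyway, and
no result of the papers named in this paragraph or of~\cite{Cabello} is assumed.

\paragraph{Organization of the paper.}
Section~\ref{sec:tools} fixes notation. Section~\ref{sec:with} gives an
$O(n\log n)$-time algorithm, which is the base case of the recursion in
Section~\ref{sec:without}. Section~\ref{sec:discussion} has remarks on
optimality and further questions.

\section{Basic tools}\label{sec:tools}
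Points are ordered lexicographically: $p\prec q$ if $x(p)<x(q)$, or if
$x(p)=x(q)$ and $y(p)<y(q)$. The words \emph{first}, \emph{last} and
\emph{later} refer to this order, while \emph{higher} refers to the
$y$-coordinate. The definition of the skyline can be restated as follows: for
$p\in P$,
\begin{equation}\label{eq:sky}
  p\in\sky(P)\iff p\text{ is strictly higher than every later point of }P.
\end{equation}
So sorting and one backward scan give the sorted skyline in $O(n\log n)$ time.

Along a skyline $S$, the $x$-coordinates increase and the $y$-coordinates
decrease. Comparing coordinate differences, we get for points of $S$
\begin{equation}\label{eq:mono}
  p\preceq p'\preceq q'\preceq q\quad\Longrightarrow\quad d(p',q')\le d(p,q).
\end{equation}
For $q\in S$, let $\nxt(S,q)$ be the point that follows $q$ in $S$. If $q$ is
last we set $\nxt(S,q)=\bot$, with the convention $d(p,\bot)=\infty$. For
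$p\in S$ and $\lambda\ge0$, the \DEF{next relevant point} $\nrp(S,p,\lambda)$,
as it is called in~\cite{Cabello}, is the last point of $S$ within distance
$\lambda$ of $p$. By~\eqref{eq:mono}, it is the unique $q\in S$ with
\begin{equation}\label{eq:nrp}
  p\preceq q \qquad\text{and}\qquad d(p,q)\le\lambda<d(p,\nxt(S,q)).
\end{equation}

We use that medians, and also weighted medians, can be found in deterministic
linear time; see~\cite{BFPRT} and~\cite[Problem 9-2]{CLRS}. Given numbers with
positive weights, a \DEF{weighted median} is one of them, $\mu$, such that the
numbers $\le\mu$ carry at least half of the total weight and so do the numbers
$\ge\mu$.

\section{Optimization with the skyline}\label{sec:with}

\subsection{Decision problem}
The \DEF{greedy run} with radius $\lambda$ on a skyline $S$ starts with the
first point $\ell_1$ of $S$ and computes, for $a=1,\dots,k$,
\[
  c_a=\nrp(S,\ell_a,\lambda),\qquad r_a=\nrp(S,c_a,\lambda),\qquad
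  \ell_{a+1}=\nxt(S,r_a).
\]
It halts and \DEF{succeeds} as soon as $\ell_{a+1}=\bot$. If this does not
happen in $k$ steps, it \DEF{fails}. The points $c_a$ are its \DEF{centers}, and
the points $c_a$ and $r_a$ together are its \DEF{stops}. There are at most $2k$
stops. If $S$ is sorted, the run is one forward scan and takes $O(|S|)$ time.

\begin{lemma}\label{le:greedy}
The greedy run succeeds if and only if $\opt(S,k)\le\lambda$. In that case every
point of $S$ is within distance $\lambda$ of one of its centers.
\end{lemma}
\begin{proof}
By~\eqref{eq:mono}, all points of $S$ from $\ell_a$ to $r_a$ are within distance
$\lambda$ of $c_a$. If the run succeeds, these ranges cover $S$.

If it fails, we have $k+1$ points $\ell_1\prec\dots\prec\ell_{k+1}$. Let $a<b$
and $q\in S$. If $q\succ c_a$, then $d(q,\ell_a)>\lambda$ by the choice of
$c_a$. If $q\preceq c_a$, then $d(q,\ell_b)\ge d(c_a,\ell_{a+1})>\lambda$
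by~\eqref{eq:mono} and~\eqref{eq:nrp}. So no point of $S$ is within distance
$\lambda$ of two of the $k+1$ points, and $\opt(S,k)>\lambda$.
\end{proof}

\subsection{Optimization problem}
We search among the pairwise distances with the weighted median of row medians.
This device appears in Johnson and Mizoguchi~\cite{JM} and also
in~\cite[Lemma~12]{Cabello}.

\begin{lemma}\label{le:base}
The value $\opt(P,k)$ can be computed in $O(n\log n)$ time.
\end{lemma}
\begin{proof}
Compute the skyline $s_1\prec\dots\prec s_h$. Let \emph{row} $i$ be the list
$d(s_i,s_i),d(s_i,s_{i+1}),\dots,d(s_i,s_h)$, which is sorted
by~\eqref{eq:mono}. The value $\lambda^*=\opt(P,k)$ occurs in some row. In each
row we keep an interval of \emph{live} entries, stored as two indices. Initially
all entries are live.

In one step, each row with $w>0$ live entries proposes its $\lceil w/2\rceil$th
live entry, with weight $w$. We find a weighted median $\mu$ of the proposals
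and make the greedy run with radius $\mu$.
\begin{itemize}
\item If the run succeeds, each row whose proposal is $\ge\mu$ discards the
      proposal and all entries after it.
\item If the run fails, each row whose proposal is $\le\mu$ discards the
      proposal and all entries before it.
\end{itemize}
In both cases, rows holding at least half of the live entries lose at least half
of theirs. Hence nothing is live after $O(\log h)$ steps, each taking $O(h)$
time. By Lemma~\ref{le:greedy}, a failed run discards only values
$\le\mu<\lambda^*$, and a successful run only values $\ge\mu\ge\lambda^*$. So
the step that discards $\lambda^*$ has $\mu=\lambda^*$, and $\lambda^*$ is the
smallest radius for which one of our runs succeeded.
\end{proof}

\section{Optimization without the skyline}\label{sec:without}
We keep $k$ fixed until Corollary~\ref{cor:h}.

\subsection{Witnesses and slabs}\label{sec:witness}
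Let $\lambda=\opt(P,k)$. Consider two greedy runs on $\sky(P)$, one with radius
$\lambda$ and one with radius $(1-\eps)\lambda$. The second run is the same for
all sufficiently small $\eps>0$. Indeed, if $\lambda=0$ it equals the first, and
otherwise it is obtained by replacing each test $d(p,q)\le\lambda$ with
$d(p,q)<\lambda$.

Let $Q(P)$ be the set of centers of the first run, which is an optimal solution
by Lemma~\ref{le:greedy}. Let $W(P)$ be the set of stops of both runs. We call
its at most $4k$ points the \DEF{witnesses} of $P$. Our algorithm computes the
triple
\[
  \ans(P)=\bigl(\opt(P,k),\,Q(P),\,W(P)\bigr).
\]
Lemma~\ref{le:base} and two more scans give $\ans(P)$ in $O(n\log n)$ time.

\begin{lemma}\label{le:local}
Let $U$ and $V$ be point sets whose skylines have the same first point. Suppose
that every $p\in W(U)$ lies in $\sky(V)$ and has the same successor in $\sky(V)$
as in $\sky(U)$. Then $\ans(V)=\ans(U)$.
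\end{lemma}
\begin{proof}
Let $\lambda=\opt(U,k)$, and take either of the two runs that define $W(U)$. The
run with the same radius on $\sky(V)$ starts at the same point $\ell_1$.
Condition~\eqref{eq:nrp} involves only the current point, the next stop and the
successor of that stop. So, by induction on $a$, the two runs have the same
$c_a$, $r_a$ and $\ell_{a+1}$, and therefore the same outcome.

Thus the run on $\sky(V)$ succeeds with radius $\lambda$ and, if $\lambda>0$,
fails with radius $(1-\eps)\lambda$ for all small $\eps>0$. By
Lemma~\ref{le:greedy}, $\opt(V,k)=\lambda$. The runs just compared are then the
ones that define $Q(V)$ and $W(V)$.
\end{proof}

Now partition $P$ into nonempty \DEF{slabs} $P_1,\dots,P_t$ such that all points
of $P_i$ precede all points of $P_{i+1}$. The \DEF{top} of a slab is the last of
its highest points, so it is strictly higher than all later points of its slab.
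A \DEF{sample} is a subset of $P$ that contains, from each slab, either the
whole slab or only the top. In particular, $P$ is a sample.

\begin{lemma}\label{le:samples}
If two samples $U$ and $V$ agree on every slab that meets $W(U)$, then
$\ans(V)=\ans(U)$.
\end{lemma}
\begin{proof}
Let $S=\sky(P)$. We make two observations, both based on~\eqref{eq:sky}.

\emph{Every sample $X$ has $\sky(X)=X\cap S$.} The inclusion $\supseteq$ is
clear. If $p\in X\setminus S$, some later point $q\in P$ is at least as high as
$p$. If $q\in X$, then $p\notin\sky(X)$. If $q\notin X$, then $X$ has only the
top $u$ of the slab of $q$. Here $p\ne u$, as $u$ is strictly higher than the
later points of its slab. So $p$ lies in an earlier slab, and $u\in X$ is later
than $p$ and at least as high. Again $p\notin\sky(X)$.

\emph{If a slab meets $S$, then its first point in $S$ is its top.} The top is
at least as high as a point of $S$ in the slab, so it is strictly higher than
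all points of later slabs. It therefore belongs to $S$, and it comes first in
the slab because $S$ descends.

It follows that the skyline of every sample starts with the first point of $S$.
Moreover, for a sample $X$, the successor in $\sky(X)$ of a point
$p\in\sky(X)\cap P_i$ depends only on $X\cap P_i$. It is the next point of
$S\cap X\cap P_i$ if there is one, and otherwise it is the first point of $S$
after $P_i$ (or $\bot$). Hence Lemma~\ref{le:local} applies to $U$ and $V$.
\end{proof}

Call a slab \DEF{essential} if it meets $W(P)$. There are at most $4k$ essential
slabs. The algorithm does not know them, but the witnesses of a sample with a
wrong answer always point to a missing one.

\begin{lemma}\label{le:progress}
If a sample $U$ contains every essential slab that meets $W(U)$, then
$\ans(U)=\ans(P)$.
\end{lemma}
\begin{proof}
Let $V$ be the sample obtained by adding all essential slabs to $U$. It agrees
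with $P$ on the slabs that meet $W(P)$. By hypothesis, it agrees with $U$ on the
slabs that meet $W(U)$. Applying Lemma~\ref{le:samples} twice gives
$\ans(P)=\ans(V)=\ans(U)$.
\end{proof}

\subsection{Optimization problem}
Set $m=4k+1$, and let $t$ be the smallest power of two with $t\ge4m^3$. The
whole algorithm is shown in Figure~\ref{fig:solve}.

\begin{figure}[ht]
\centering
\fbox{\parbox{0.92\linewidth}{
\textbf{Algorithm} \textsc{Solve}$(P)$\\
\textbf{Input:} a set $P$ of $n$ points.\qquad \textbf{Output:} $\ans(P)$.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item If $n\le t^2$, compute $\ans(P)$ with Lemma~\ref{le:base} and return it.
\item Split $P$ into $t$ slabs, each with at most $\lceil n/t\rceil$ points.
\item $U\gets$ the set of tops of the slabs.
\item Repeat $m$ times:\\
  \hspace*{2em}$(\lambda,Q,W)\gets\textsc{Solve}(U)$;\\
  \hspace*{2em}add to $U$ every slab that meets $W$.
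\item Return $(\lambda,Q,W)$.
\end{enumerate}}}
\caption{The recursive algorithm. All calls use the same $k$, $m$ and $t$.}
\label{fig:solve}
\end{figure}

\begin{theorem}\label{thm:main}
For any set $P$ of $n$ points in the plane and any positive integer $k$, the
value $\opt(P,k)$ and an optimal solution can be found deterministically in
$O(n\log k)$ time.
\end{theorem}
\begin{proof}
We analyze \textsc{Solve}. Suppose that $n>t^2$, so that $t<n/t$ and
$\lceil n/t\rceil\le2n/t$. Each round of step~4 adds at most $4k=m-1$ slabs, and
each recursive call is preceded by at most $m-1$ rounds. So every recursive call
has
\begin{equation}\label{eq:size}
  |U|\;\le\; t+(m-1)^2\,\frac{2n}{t}\;\le\;\frac{2m^2n}{t}\;\le\;\frac{n}{2m}.
\end{equation}

\emph{Correctness.} By induction on $n$, each recursive call returns $\ans(U)$.
There are more rounds than essential slabs, so some round adds no essential slab
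that was not already contained in $U$. In that round, Lemma~\ref{le:progress}
gives $\ans(U)=\ans(P)$. In particular $W(U)=W(P)$, so all slabs that meet
$W(U)$ are essential, and thus already contained in $U$. The set $U$ never
changes again, and the last round also obtains $\ans(P)$.

\emph{Running time.} Apart from its recursive calls, a call on $n$ points takes
$O(n\log t)$ time. For step~1 this holds because $\log n\le2\log t$ there.
Step~2 consists of $\log_2t$ levels of splitting at medians, and step~3 is a
scan. In step~4, adding slabs and copying $U$ take $O(n)$ time in total,
by~\eqref{eq:size}. Locating each witness by a scan of the $t$ slab boundaries
takes $O(m^2t)=O(n)$ time in total.

By~\eqref{eq:size}, the $m$ recursive calls together receive at most $n/2$
points. Hence the inputs at depth $j$ of the recursion have total size at most
$n/2^j$. Summing over $j$ gives $O(n\log t)=O(n\log k)$ time.
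\end{proof}

A dependence on $h$ follows by repeated squaring of a guess, as is usual for
output-sensitive algorithms~\cite{Chan96}.

\begin{corollary}\label{cor:h}
The optimization problem and the decision problem can be solved in
$O(n\log\min\{k,h\})$ time. If $\sky(P)$ is given, $O(h\log\min\{k,h\})$ time
suffices.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with $k_i=\min\{k,2^{2^i}\}$ for $i=0,1,\dots$,
until $k_i=k$ or $\opt(P,k_i)=0$. In both cases the last solution is optimal for
$k$. The optimum is $0$ once $k_i\ge h$, so we stop no later than the first $i$
with $2^{2^i}\ge\min\{k,h\}$. The $i$th application costs $O(n2^i)$, and these
bounds sum to $O(n\log\min\{k,h\})$. For the decision problem, compare the
optimum with the given radius. For the last claim, use $\sky(P)$ as the input.
\end{proof}

\section{Discussion}\label{sec:discussion}
Theorem~\ref{thm:main} and Corollary~\ref{cor:h} imply Theorems~7, 11 and~14
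of~\cite{Cabello}. They also cover the linear-time algorithm for $k=1$ and the
approximation bounds given there, since an exact solution is now available in
linear time for every constant $k$. We have made no effort to keep the constants
small.

The bound $O(n\log k)$ is optimal for $k\le n$ in the algebraic decision tree
model. Kirkpatrick and Seidel~\cite{KS} proved that testing whether the skyline
has exactly $k$ points takes $\Omega(n\log k)$ time in that model; the relevance
of this to our problem was noted in~\cite{Cabello}. For $k\ge2$, the skyline has
exactly $k$ points if and only if $\opt(P,k)=0<\opt(P,k-1)$.

The Euclidean distance entered the proofs only through~\eqref{eq:mono}. The
results therefore hold for any metric that satisfies~\eqref{eq:mono} and whose
values can be compared in constant time, for example $L_1$ and $L_\infty$.

Two further matters raised in~\cite{Cabello} are not settled here. One is
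whether $O(h)$ time suffices for all $k$ when the skyline is given in sorted
order. The other is how much work can be shared when $\opt(P,k)$ is wanted for
many values of $k$.

\end{document}
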